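\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sT}{\mathscr T}
\newcommand{\remend}{\hfill$\blacktriangleleft$}

\title{A short proof of the infinite star theorem for explosive
Crump--Mode--Jagers branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

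\begin{abstract}
Iyer and Lodewijks gave criteria under which the genealogical tree of an
explosive Crump--Mode--Jagers branching process, observed at its explosion
time, has a node of infinite degree (a \emph{star}). We prove their theorem in
about a page, by looking at the first generation only. The Laplace transform of
the explosion time, restricted to the event that there is an infinite path,
satisfies an inequality whose only solution is zero. The argument works under
the weaker hypotheses later found by Lodewijks, and it also rules out an
infinite path with no continuity assumption on the birth times. As a
complement, we give short proofs of the criterion of Iyer and Lodewijks for an
infinite path and of their star/path theorem for recursive trees with fitness.
\end{abstract}

\tableofcontents

\section{Introduction}

A branching population can become infinite in finite time in two ways. One
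individual may have infinitely many children, or one line of descent may run
through infinitely many generations. Which of the two happens first? In terms
of the family tree at the moment of explosion, the question is whether one sees
a \emph{star} or an \emph{infinite path}.

We consider this question for Crump--Mode--Jagers (CMJ) processes, in which
individuals reproduce independently, with a common law for the sequence of ages
at which they give birth. Criteria for explosion itself were found by Amini,
Devroye, Griffiths and Olver~\cite{ADGO} for branching random walks, and by
Komj\'athy~\cite{Kom} for CMJ processes. Iyer and Lodewijks~\cite{IL} studied
the shape of the tree at explosion when each individual carries a random
weight. Their central result, the infinite star
theorem~\cite[Theorem~2.5]{IL}, produces a star from a summability condition on
Laplace transforms. Lodewijks~\cite{Lod} subsequently relaxed this condition.

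\subsection{Connection to growing random trees}

With exponential waiting times, CMJ processes encode preferential attachment
trees, through an embedding that goes back to Athreya and Karlin~\cite{AK}.
Oliveira and Spencer~\cite{OS} used it to show that attachment proportional to
a power $p>1$ of the degree leads to exactly one star. The star theorem extends
this conclusion to trees with random fitness and to attachment rules that grow
barely faster than linearly, and it supplies the star side of the phase
diagrams in~\cite{IL,Lod}. Its proof also influenced the work of
Iyer~\cite{Iye} on persistent hubs in models without weights.

\subsection{Overview of our contribution and structure}

Our contribution is a short proof of the star theorem. We prove
Theorem~\ref{thm:star} below, which contains the versions in both~\cite{IL}
and~\cite{Lod}. Apart from measure theory, the proof uses only Markov's
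inequality and K\H{o}nig's lemma. It quotes no result about branching
processes.

Section~\ref{sec:notation} sets up the model. Section~\ref{sec:results} states
the star theorem and its counterpart for paths, and compares our method with
earlier ones. Section~\ref{sec:example} specialises to recursive trees. The
proofs follow in Sections~\ref{sec:proofs} and~\ref{sec:proofs-app}. The whole
proof of the star theorem is in Section~\ref{sec:starproof}, and does not
depend on the material about paths or recursive trees.

\subsection{Notation and preliminaries}\label{sec:notation}

We largely keep the notation of~\cite{IL}. Let $\N=\{1,2,\ldots\}$ and
$\N_0=\N\cup\{0\}$. Individuals are finite words
$u\in\cU_\infty:=\bigcup_{k\ge0}\N^k$. The empty word $\varnothing$ is the
root, and $uj$ is the $j$th child of $u$. A \emph{tree} is a set of words that
is closed under taking prefixes. A \emph{star} of a tree is a node with
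infinitely many children in it, and an \emph{infinite path} is a sequence of
its nodes of the form $\varnothing,v_1,v_1v_2,\ldots$.

On a complete probability space, each $u$ is given a weight $W_u$, with values
in a measurable space $S$, and waiting times $X(uj)\in[0,\infty]$, $j\in\N$.
Put
\[
\cP_n(u):=\sum_{j\le n}X(uj),\qquad R_n(u):=\sum_{j>n}X(uj),\qquad
\cP(u):=\sum_{j\ge1}X(uj).
\]
We drop $u$ from the notation when $u=\varnothing$. Birth times are given by
$\cB(\varnothing):=0$ and $\cB(un):=\cB(u)+\cP_n(u)$, and the population at
time $t$ is the tree $\sT_t:=\{u:\cB(u)\le t\}$. The \emph{explosion time} is
\[
\tau_\infty:=\inf\{t\ge0:|\sT_t|=\infty\}
=\lim_{k\to\infty}\inf\{t\ge0:|\sT_t|\ge k\}.
\]
Order the individuals with finite birth time by that time, resolving ties
lexicographically. Let $\cT_k$ consist of the first $k$ of them, and let
$\cT_\infty:=\bigcup_k\cT_k$. Parents precede their children in this order, so
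$\cT_\infty$ is a tree. Only finitely many births precede that of any given
member, so $\cT_\infty\subseteq\sT_{\tau_\infty}$. \emph{Survival} is the event
that $\cT_\infty$ is infinite. It occurs whenever $\cP<\infty$.

A superscript $(u)$ indicates the same construction carried out with the
waiting times $(X(uv))_{v\ne\varnothing}$. Thus $\sT^{(u)}_t$ describes the
family of $u$ when $u$ has age $t$, and $\cB(uv)=\cB(u)+\cB^{(u)}(v)$. The
population is infinite as soon as this family is, and this family is infinite
once all children of $u$ are born. Hence
\begin{equation}\label{eq:basic}
\tau_\infty\le\cB(u)+\tau^{(u)}_\infty\le\cB(u)+\cP(u)
\qquad\text{for all }u\in\cU_\infty.
\end{equation}
Finally, $\e^{-\infty}:=0$.

\section{Statements of main results}\label{sec:results}

\subsection{Global assumptions}

As in~\cite{IL,Lod}, two independence properties are in force throughout.
First, the pairs $((X(uj))_{j\in\N},W_u)$, $u\in\cU_\infty$, are i.i.d. Second,
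writing $\P_w$ and $\E_w$ for probability and expectation given that the root
has weight $w$,
\begin{equation}\label{eq:indep}
X(1),X(2),\ldots\text{ are independent under }\P_w,\text{ for every }w\in S.
\end{equation}
We need one fact from graph theory.

\begin{lemma}[K\H{o}nig]\label{lem:konig}
An infinite tree without a star has an infinite path.
\end{lemma}

\subsection{Sufficient criteria for a star}

\begin{assumption}\label{ass:star}
The reproduction law has the following three properties.
\begin{enumerate}
\item\label{it:dom} There are non-negative random variables
$(Y_n)_{n\in\N_0}$ of finite mean such that $\P_w(R_n>x)\le\P(Y_n>x)$ for all
$w\in S$, $n\in\N_0$ and $x\ge0$.
\item\label{it:zero} The mean number of children born at age zero is less than
one: $\sum_{n\ge1}\P(\cP_n=0)<1$.
\item\label{it:sum} There are numbers $0<\lambda_1\le\lambda_2\le\cdots$
tending to infinity, and $n_0\in\N$, such that
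\[
\sum_{n\ge n_0}M_nL_n<\infty,\qquad\text{where}\quad
M_n:=\E\big[\e^{\lambda_nY_n}\big],\quad
L_n:=\E\big[\e^{-\lambda_n\cP_n}\big].
\]
\end{enumerate}
\end{assumption}

\begin{thm}[Infinite star]\label{thm:star}
If Assumption~\ref{ass:star} holds, then almost surely $\cT_\infty$ has a star
and has no infinite path.
\end{thm}

\noindent We prove this in Section~\ref{sec:starproof}.

\begin{remark}
Theorem~\ref{thm:star} implies~\cite[Theorem~2.5]{IL} in full. That theorem
asserts the almost sure existence of a star under~\cite[Assumption~2.2]{IL},
which includes~\eqref{eq:indep} and Conditions~\ref{it:dom} and~\ref{it:zero}.
It further requires that $R_n>0$ almost surely for each $n$, that
$\mu_n:=\E[Y_n]$ is non-increasing with limit zero, and that for some $c>0$,
\[
\limsup_{n\to\infty}\E\big[\e^{cY_n/\mu_n}\big]<\infty
\qquad\text{and}\qquad
\sum_{n\ge1}\E\big[\e^{-c\cP_n/\mu_n}\big]<\infty.
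\]
Then $\mu_n\ge\E[R_n]>0$, and Condition~\ref{it:sum} holds with
$\lambda_n=c/\mu_n$.\remend
\end{remark}

\begin{remark}
Condition~\ref{it:sum}, with $n_0=1$, is due to
Lodewijks~\cite[Assumption~2.1]{Lod}, so Theorem~\ref{thm:star} also
contains~\cite[Theorem~2.5]{Lod}. Both papers assume $R_n>0$, which we do not
need. Both exclude an infinite path by a separate
result,~\cite[Theorem~2.12]{IL}, which requires certain laws to have no
atoms.\remend
\end{remark}

\subsection{Sufficient criteria for an infinite path}

For completeness we also treat the opposite regime, which is
\cite[Theorem~2.8]{IL}.

\begin{assumption}\label{ass:path}
Almost surely on survival, $\tau_\infty<\infty$. Moreover, for every $w\in S$
there are numbers $\nu^w_n\in[0,\infty)$ with
\[
\sum_{n\ge1}\P(\cP<\nu_n^w)=\infty\qquad\text{and}\qquad
\liminf_{n\to\infty}\P_w(R_n\ge\nu_n^w)>0.
\]
\end{assumption}

\begin{thm}[Infinite path]\label{thm:path}
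If Assumption~\ref{ass:path} holds, then almost surely on survival
$\cT_\infty$ has an infinite path and has no star.
\end{thm}

\noindent We prove this in Section~\ref{sec:pathproof}.

\subsection{Proof techniques and relation to existing literature}

The proof of the star theorem in~\cite{IL} counts the individuals that finish
reproducing before all their ancestors do. It has three parts. First, each word
is cut into blocks at its running maxima, and a first moment bound is summed
over the number, lengths and entries of the blocks (Lemma~4.2 and
Proposition~4.3 there). Second, words with bounded entries are controlled by a
coupling and a non-explosion theorem from~\cite{Kom} (Proposition~4.4). Third,
$\tau_\infty$ is identified with the infimum of the times $\cB(u)+\cP(u)$
(Lemmas~4.5 and~4.6). The proof in~\cite{Lod} is built on the same block
decomposition.

We replace all three parts by one observation. If there is an infinite path at
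the explosion time, then the family of some child $i$ of the root has an
infinite path at its own explosion time, and that time is at most $R_i$. The
event to be excluded therefore reappears one generation down. Keeping this
event inside the Laplace transform gives an inequality with no constant term
(Lemma~\ref{lem:rec}), and a single summation shows that the transform
vanishes.

Several ingredients are borrowed. Reaching a star by excluding infinite paths
is the strategy of~\cite{OS}. There it rests on the fact that only finitely
many nodes have more than a fixed number of descendants, which can fail in the
present generality~\cite[Section~2.5]{IL}. Decomposing an explosion time over
the first generation is classical, and underlies the fixed point equations
in~\cite{Kom}. The Chernoff bound with a parameter depending on the birth rank,
and the estimate of the sums $m_n$ below, come
from~\cite[Lemmas~4.1 and~4.2]{IL} and~\cite[Lemma~3.1]{Lod}; we derive both
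afresh. To our knowledge, the new steps are Lemma~\ref{lem:rec} and the
contraction that follows from it.

Our proof of Theorem~\ref{thm:path} is that of~\cite{IL}, except that
Kolmogorov's zero--one law replaces a subsequence construction.

\section{An application to recursive trees with fitness}\label{sec:example}

Let $f\colon\N_0\times S\to(0,\infty)$ be measurable. A \emph{recursive tree
with fitness} grows from a single node by adding nodes with i.i.d.\ weights one
by one. Each newcomer chooses its parent at random, a node of weight $w$ with
$j$ children being chosen with probability proportional to $f(j,w)$. By lack of
memory, this sequence of trees has the law of $(\cT_k)_{k\in\N}$, up to
relabelling, when $X(j)$ is exponential with rate $f(j-1,w)$ under $\P_w$; see
\cite[Section~3.1]{IL}. Suppose that some $w^*\in S$ satisfies
\begin{equation}\label{eq:wstar}
f(j,w)\ge f(j,w^*)\ \text{ for all }j\text{ and }w,\qquad
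\sum_{j\ge0}\frac1{f(j,w^*)}<\infty,
\end{equation}
and write
\[
\mu_n^w:=\sum_{j\ge n}\frac1{f(j,w)},\qquad
\Phi(\lambda):=\E\big[\e^{-\lambda\cP}\big]
=\E\bigg[\prod_{j\ge0}\frac{f(j,W)}{f(j,W)+\lambda}\bigg].
\]
The two theorems above then yield~\cite[Theorem~3.4]{IL}.

\begin{cor}[Star or path in recursive trees]\label{cor:rif}
Assume~\eqref{eq:wstar}.
\begin{enumerate}
\item If $\sum_n\Phi(c/\mu_n^{w^*})<\infty$ for some $c\in(0,1)$, then almost
surely $\cT_\infty$ has exactly one star and no infinite path.
\item If there is $d\in(0,1)$ with $\sum_n\P(\cP<d\mu_n^w)=\infty$ for all
$w\in S$, then almost surely $\cT_\infty$ has exactly one infinite path and no
star. Such a $d$ exists if there is $c>1$ with
$\sum_n\Phi(c\log(n)/\mu_n^w)=\infty$ for all $w\in S$.
\end{enumerate}
\end{cor}

\noindent We prove this in Section~\ref{sec:proofs-app}.

\section{Proofs of main results}\label{sec:proofs}

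\subsection{Sufficient criteria for a star}\label{sec:starproof}

Define
\[
\zeta:=\begin{cases}
\tau_\infty&\text{if $\sT_{\tau_\infty}$ has an infinite path},\\
\infty&\text{otherwise},
\end{cases}
\]
and let $\zeta^{(u)}$ be the same quantity for the family of
$u$.\footnote{The event in the definition is
$\bigcup_{v\in\N^\N}\bigcap_{k\in\N}\{\cB(v_1\cdots v_k)\le\tau_\infty\}$. It is
measurable for the reason noted in~\cite[Section~4.3]{IL}: the events of a
complete probability space are stable under the Souslin
operation~\cite[Theorem~1.10.5]{Bog}. Applying this to the completed law of the
waiting times shows that $\zeta$ agrees almost surely with a Borel function of
them.} The variables $\zeta^{(1)},\zeta^{(2)},\ldots$ have the law of $\zeta$,
and this sequence is independent of the root's data $(W,X(1),X(2),\ldots)$.

\begin{lemma}\label{lem:step}
Suppose that $\zeta<\infty$. Then $\zeta=\cB(u)+\zeta^{(u)}$ for every $u$ on
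an infinite path of $\sT_{\tau_\infty}$. In particular, some $i\in\N$ satisfies
\[
\zeta=\cP_i+\zeta^{(i)}\qquad\text{and}\qquad\zeta^{(i)}\le R_i.
\]
\end{lemma}

\begin{proof}
Let $s:=\tau_\infty-\cB(u)$. The part of the path from $u$ onwards gives an
infinite path in $\sT^{(u)}_s$, so $\tau^{(u)}_\infty\le s$. The reverse
inequality holds by~\eqref{eq:basic}. Hence
$\zeta^{(u)}=\tau_\infty^{(u)}=s$. For the last claim, let $i$ be the child of
the root on an infinite path, and use $\tau_\infty\le\cP=\cP_i+R_i$.
\end{proof}

For the rest of this subsection, Assumption~\ref{ass:star} holds.
Condition~\ref{it:dom} with $n=0$ gives $\cP<\infty$ almost surely. In
particular $L_n>0$, so that $1\le M_n<\infty$ for $n\ge n_0$. For $n\ge n_0$,
set
\[
q_n:=\E\big[\e^{-\lambda_n\zeta}\big]\in[0,1],\qquad
Q_n:=\sum_{i>n}M_iq_i\in[0,\infty],\qquad
m_n:=\sum_{i\le n}\E\big[\e^{-\lambda_n\cP_i}\big].
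\]

\begin{lemma}\label{lem:rec}
For every $n\ge n_0$,
\[
q_n\le m_nq_n+L_n\min\{1,Q_n\}.
\]
\end{lemma}

\begin{proof}
Let $A_n:=\bigcup_{i>n}\{\zeta^{(i)}\le R_i\}$. We claim that
\begin{equation}\label{eq:pathwise}
\e^{-\lambda_n\zeta}\le
\sum_{i\le n}\e^{-\lambda_n\cP_i}\,\e^{-\lambda_n\zeta^{(i)}}
+\e^{-\lambda_n\cP_n}\mathbf 1_{A_n}.
\end{equation}
If $\zeta=\infty$, the left side is zero. Otherwise, take $i$ from
Lemma~\ref{lem:step}. If $i\le n$, the left side is one of the terms of the
sum. If $i>n$, then $A_n$ occurs and $\zeta\ge\cP_n$. This proves the claim.

By independence, the sum in~\eqref{eq:pathwise} has expectation $m_nq_n$. For
the last term, fix $w\in S$. A union bound, Markov's inequality and
Condition~\ref{it:dom} give
\[
\P_w(A_n)\le\sum_{i>n}\E_w\big[\e^{\lambda_iR_i}\big]\,
\E\big[\e^{-\lambda_i\zeta^{(i)}}\big]\le\sum_{i>n}M_iq_i=Q_n.
\]
The event $A_n$ is determined by $(X(j))_{j>n}$ and $(\zeta^{(i)})_{i>n}$, so
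by~\eqref{eq:indep} it is independent of $\cP_n$ under $\P_w$. Therefore
\[
\E_w\big[\e^{-\lambda_n\cP_n}\mathbf 1_{A_n}\big]
\le\E_w\big[\e^{-\lambda_n\cP_n}\big]\min\{1,Q_n\},
\]
and integrating over $w$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Since $\lambda_n\ge\lambda_i$ for $i\le n$, the $i$th term of $m_n$ is at most
$L_i$, and $\sum_iL_i<\infty$ by Condition~\ref{it:sum}. Since
$\lambda_n\to\infty$, this term tends to $\P(\cP_i=0)$. By dominated
convergence and Condition~\ref{it:zero}, $m_n\to\sum_i\P(\cP_i=0)<1$. We can
thus choose $\delta>0$, and then $N\ge n_0$, such that
\[
m_n\le1-\delta\quad\text{for all }n>N,\qquad\text{and}\qquad
\sum_{n>N}M_nL_n\le\frac\delta2.
\]
For $n>N$ we have $Q_n\le Q_N$, so Lemma~\ref{lem:rec} gives
$\delta q_n\le L_n\min\{1,Q_N\}$. Multiplying by $M_n/\delta$ and summing over
$n>N$, we obtain
\[
Q_N\le\tfrac12\min\{1,Q_N\}.
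\]
This shows first that $Q_N$ is finite, and then that $Q_N=0$. Hence
$q_{N+1}=0$, that is, $\zeta=\infty$ almost surely.

Almost surely $\tau_\infty\le\cP<\infty$, so $\zeta=\infty$ means that
$\sT_{\tau_\infty}$ has no infinite path. Its subtree $\cT_\infty$ then has
none either. As $\cT_\infty$ is infinite, it has a star by
Lemma~\ref{lem:konig}.
\end{proof}

\subsection{Sufficient criteria for an infinite path}\label{sec:pathproof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Fix $w\in S$ and work under $\P_w$. The variables $\cP(i)$, $i\in\N$, are
i.i.d.\ with the unconditional law of $\cP$, and are independent of
$(X(j))_{j\in\N}$. By the second Borel--Cantelli lemma, the set
$I:=\{i:\cP(i)<\nu_i^w\}$ is almost surely infinite. Given $I$, consider the
event that $R_i\ge\nu_i^w$ for infinitely many $i\in I$. It has positive
probability by the reverse Fatou lemma, and it is a tail event of the
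independent sequence $(X(j))_{j\in\N}$. It therefore has probability one.

So $\P_w$-almost surely some $i$ has $\cP(i)<R_i$. We integrate over $w$ and
use that $\cU_\infty$ is countable: almost surely, every $u$ has a child $ui$
with $\cP(ui)<R_i(u)$. If $\tau_\infty<\infty$ and $u$ were a star of
$\cT_\infty$, this child would satisfy
\[
\cB(ui)+\cP(ui)<\cB(ui)+R_i(u)=\cB(u)+\cP(u)\le\tau_\infty,
\]
contrary to~\eqref{eq:basic}. Thus, almost surely on survival, there is no
star, and Lemma~\ref{lem:konig} supplies an infinite path.
\end{proof}

\section{Proof for the application}\label{sec:proofs-app}

We check the hypotheses along the lines of~\cite[Section~5]{IL}, and then prove
uniqueness directly.

\begin{proof}[Proof of Corollary~\ref{cor:rif}]
By~\eqref{eq:wstar}, $\E[\cP]<\infty$, so almost surely the process survives
and $\tau_\infty<\infty$.

For the first item, let $Y_n$ have the law of $R_n$ under $\P_{w^*}$, and put
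$\lambda_n:=c/\mu_n^{w^*}$. Conditions~\ref{it:dom} and~\ref{it:zero} of
Assumption~\ref{ass:star} are immediate. For every $w$ we have
$\sum_{j\ge n}\lambda_n/f(j,w)\le c$, and hence
\[
M_n=\prod_{j\ge n}\Big(1-\frac{\lambda_n}{f(j,w^*)}\Big)^{-1}\le\frac1{1-c},
\qquad
\prod_{j\ge n}\frac{f(j,w)}{f(j,w)+\lambda_n}\ge\e^{-c}.
\]
The second bound gives $L_n\le\e^c\Phi(\lambda_n)$. So Condition~\ref{it:sum}
holds and Theorem~\ref{thm:star} applies.

For the second item, note that $\E_w[R_n]=\mu_n^w$ and
$\E_w[R_n^2]\le2(\mu_n^w)^2$. The Paley--Zygmund inequality gives
\[
\P_w(R_n\ge d\mu_n^w)\ge(1-d)^2\,\frac{\E_w[R_n]^2}{\E_w[R_n^2]}
\ge\frac{(1-d)^2}2,
\]
so Theorem~\ref{thm:path} applies with $\nu_n^w=d\mu_n^w$. The last sentence of
the item follows by taking $d\in(1/c,1)$ in the bound
$\Phi(c\log(n)/\mu_n^w)\le\P(\cP<d\mu_n^w)+n^{-cd}$.

It remains to prove uniqueness. Suppose that $u\ne v$ are stars, labelled so
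that $v$ is not an ancestor of $u$. By~\eqref{eq:basic},
\[
\cB(u)+\cP(u)=\tau_\infty=\cB(v)+\cP(v),
\]
and the equality of the outer terms expresses $X(v1)$ as a function of the
other waiting times. Similarly, two distinct infinite paths pass through
siblings $ui$ and $uj$ with $i<j$. By Lemma~\ref{lem:step},
\[
\cB(ui)+\zeta^{(ui)}=\cB(uj)+\zeta^{(uj)}<\infty,
\]
which expresses $X(uj)$ as a function of the other waiting times. Given all the
weights, the waiting times are independent and have densities. Each of these
countably many identities therefore has probability zero.
\end{proof}

\end{document}
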